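\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\eR}{\mathbf{R}}
\newcommand{\Td}{\mathbf{T}^d}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tder}{\partial_t}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Weak--strong uniqueness and inviscid limit for the compressible Euler equations with the hard sphere pressure law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compressible flows whose pressure blows up at a finite packing density and is therefore not dominated by the energy. We prove that a classical solution of the Euler system is unique among all finite--energy weak solutions. We also prove that weak solutions of the Navier--Stokes system converge to it as the viscosity vanishes, at a fixed Mach number, with a rate, and on its whole life span. The results hold in every dimension $d\geq2$, on the torus and on smooth bounded domains with a slip boundary, and need no assumption on the rate of blow--up of the pressure. Weak--strong uniqueness is shown also for the complete Euler system, including the Carnahan--Starling gas and the supercritical van der Waals gas. The proofs rest on a pressure estimate in which the Bogovskii operator is replaced by the solution of a Monge--Amp\`ere equation.
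\end{abstract}

\section{Introduction}
Fix $T>0$ and $d\geq2$. Throughout, $\Omega$ is either the torus $\Td=\eR^d/\mathbf Z^d$ or a bounded domain in $\eR^d$ with smooth boundary and outer normal $n$. In $Q_T=(0,T)\times\Omega$ we study the system
\begin{equation}\label{NS}
\begin{alignedat}{2}
\tder\rho+\dvr(\rho u)&=0&&\text{ in }Q_T,\\
\tder(\rho u)+\dvr(\rho u\otimes u)+\nabla p(\rho)&=\nu\dvr\mathbb S(\nabla u)&&\text{ in }Q_T,\\
\rho(0,\cdot)=\rho_0,\quad (\rho u)(0,\cdot)&=\rho_0u_0&&\text{ in }\Omega,\\
u\cdot n=0,\quad \nu[\mathbb S(\nabla u)n]_{\rm tan}&=0&&\text{ on }(0,T)\times\partial\Omega
\end{alignedat}
\end{equation}
for the density $\rho$ and the velocity $u$. Boundary conditions are void on the torus. For $\nu>0$ this is the Navier--Stokes system with
\[
\mathbb S(\nabla u)=\mu^S\Big(\nabla u+(\nabla u)^\top-\frac2d\dvr u\,\Id\Big)+\mu^B\dvr u\,\Id,\qquad \mu^S>0,\ \mu^B\geq0,
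\]
and for $\nu=0$ it is the Euler system. The pressure follows a hard--sphere law with a packing density $\bar\rho<\infty$:
\begin{equation}\label{Press}
p\in C^1([0,\bar\rho))\cap C^2((0,\bar\rho)),\quad p(0)=0,\quad p'>0\text{ on }(0,\bar\rho),\quad \lim_{z\to\bar\rho_-}p(z)=\infty.
\end{equation}
Its potential satisfies
\begin{equation}\label{Pot}
P(z)=z\int_{\bar\rho/2}^z\frac{p(y)}{y^2}\,\mathrm dy,\qquad zP'(z)-P(z)=p(z),\qquad zP''(z)=p'(z).
\end{equation}

Laws of this type describe dense gases. With $\xi=\rho/\bar\rho$, the basic examples are the co--volume law $p=\rho/(1-\xi)$ of van der Waals and the law $p=\rho(1+\xi+\xi^2-\xi^3)/(1-\xi)^3$ of Carnahan and Starling \cite{CS}. For $\nu>0$, global weak solutions with no--slip or periodic boundary conditions are known to exist if $p$ grows like $(\bar\rho-\rho)^{-\beta}$ with $\beta>\frac52$, see Feireisl and Zhang \cite{FZ} and Feireisl et al.\ \cite{FLM,FLN}. Weak solutions of the one--dimensional Euler system were constructed by Bianchini and Perrin \cite{BP}. Recent work on viscous hard--sphere fluids includes \cite{CO,GP}.

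The stability of classical solutions among weak ones is usually studied by the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. It applies to weak solutions of the Euler system that stay in a compact subset of the state space. For finite--energy solutions, weak--strong uniqueness was proved by Gwiazda et al.\ \cite{GSW} in the isentropic case and by B\v rezina and Feireisl \cite{BF} for the complete system. The inviscid limit was treated by Sueur \cite{Su} and Basari\'c \cite{Ba}. These proofs use that the energy dominates the pressure, which in the barotropic case means $p\leq c(1+|P|)$. This bound fails for \emph{every} law \eqref{Press}. Indeed, by \eqref{Pot} and the Gronwall lemma it would keep $P$, and hence $p$, bounded near $\bar\rho$.

Feireisl, Lu and Novotn\'y \cite{FLN} overcame this difficulty for the Navier--Stokes system on the torus, under a lower bound on $\beta$. They tested the momentum equation by an inverse divergence of a function of the density and added the resulting pressure term to the relative entropy inequality. Chaudhuri \cite{Ch} included non--monotone perturbations of the pressure, and noted that his results depend on viscosity and do not seem to extend to the Euler system. Kalousek and Ne\v casov\'a \cite{KN} derived the augmented inequality on bounded domains by means of the Bogovskii operator and applied it to a low Mach number limit. In these works the gradient of the test function is unbounded, so the convective term has to be absorbed by the viscous dissipation. Accordingly, the estimates in \cite{KN} contain the ratio of the Mach number to $\nu$. To our knowledge, weak--strong uniqueness for finite--energy solutions of the multidimensional Euler system and the inviscid limit at a fixed Mach number have remained open for all laws \eqref{Press}.

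We settle both problems. We keep the idea of \cite{FLN,KN}, but test by $\nabla\psi$, where
\begin{equation}\label{MA}
\det(\Id+\nabla^2\psi)=1+f,\qquad \Id+\nabla^2\psi>0,
\end{equation}
and $f$ is a small multiple of the difference of the two densities. The linearization of \eqref{MA} is $\Delta\psi=f$, which leads back to the test function of \cite{FLN}. The nonlinear equation retains the lower bound $\Delta\psi\geq\log(1+f)$, which produces the pressure term. In addition it gives $\nabla^2\psi\geq-\Id$, so that the dangerous part of the convective term has a sign. Pairing a positive stress tensor with the Hessian of a Monge--Amp\`ere potential is the mechanism of Serre's compensated integrability \cite{Se}. Our additional functional is closely related to the time derivative of the Wasserstein distance, which Carrillo, Choi and Tse \cite{CCT} combined with the energy for damped Euler equations. The new point is a bound on the pressure near $\bar\rho$ that is \emph{quadratic} in the distance to a non--constant classical solution and uniform in $\nu\geq0$.

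Section \ref{Sec:Def} contains the definition of weak solutions and the pressure estimate, Theorem \ref{Thm:Press}. In Section \ref{Sec:Inv} we deduce weak--strong uniqueness and the inviscid limit for \eqref{NS}, Theorem \ref{Thm:Inv}. Section \ref{Sec:Full} treats the complete Euler system, Theorem \ref{Thm:Full}. The properties of \eqref{MA} are proved in the Appendix. We do not address the existence of weak solutions or the boundary layer created by a no--slip wall.

\section{Definition of weak solutions and preliminaries}\label{Sec:Def}
We write $\|\cdot\|_q$ for the norm of $L^q$ in the space variable and $\langle f\rangle$ for the mean of $f$ over $\Td$. If $\langle f\rangle=0$, we put $\|f\|_{-1}=\|\nabla\Delta^{-1}f\|_2$. The pressure estimate uses only the balance of mass and momentum, so we state these laws separately.

\begin{Definition}\label{Def:Bal}
Let $0\leq\rho_0<\bar\rho$ and $\rho_0|u_0|^2\in L^1(\Omega)$. We say that $(\rho,u)$ satisfies the balance laws with a pressure $\pi\in L^1(Q_T)$ and a symmetric stress $\mathbb V\in L^2(Q_T)^{d\times d}$ if
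\begin{itemize}
\item $0\leq\rho<\bar\rho$ a.e., $\rho|u|^2\in L^\infty(0,T;L^1(\Omega))$, and $\rho$, $\rho u$ are weakly continuous from $[0,T]$ to $L^2(\Omega)$ with initial values $\rho_0$, $\rho_0u_0$;
\item for all $\tau\in[0,T]$, $\phi\in C^1(\overline{Q_T})$ and $\varphi\in C^1(\overline{Q_T})^d$ with $\varphi\cdot n=0$ on $\partial\Omega$,
\begin{align}
\Big[\int_\Omega\rho\phi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho\tder\phi+\rho u\cdot\nabla\phi,\label{Cont}\\
\Big[\int_\Omega\rho u\cdot\varphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho u\cdot\tder\varphi+(\rho u\otimes u+\pi\Id-\mathbb V):\nabla\varphi.\label{Mom}
\end{align}
\end{itemize}
\end{Definition}

\begin{Definition}\label{Def:WS}
Let in addition $P(\rho_0)\in L^1(\Omega)$. A finite--energy weak solution of \eqref{NS} is a pair $(\rho,u)$ that satisfies the balance laws with $\pi=p(\rho)$ and $\mathbb V=\nu\mathbb S(\nabla u)$, and for a.a.\ $\tau\in(0,T)$ the inequality
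\begin{equation}\label{En}
\Big[\int_\Omega\frac12\rho|u|^2+P(\rho)\Big]_0^\tau+\nu\int_0^\tau\!\!\int_\Omega\mathbb S(\nabla u):\nabla u\leq0.
\end{equation}
If $\nu>0$, we require $u\in L^2(0,T;W^{1,2}(\Omega)^d)$ and $u\cdot n=0$ on $\partial\Omega$. If $\nu=0$, all terms containing $\nu$ are omitted.
\end{Definition}

\begin{Remark}
Weak solutions may contain vacuum, and their density may come arbitrarily close to $\bar\rho$. Neither the renormalized continuity equation nor a local energy inequality is assumed.
\end{Remark}

We compare weak solutions with a triple $(r,U,\Pi)$ of class $C^1(\overline{Q_T})$ such that
\begin{equation}\label{Ref}
\begin{gathered}
\tder r+\dvr(rU)=0,\qquad r(\tder U+U\cdot\nabla U)+\nabla\Pi=0,\\
U\cdot n=0\text{ on }\partial\Omega,\qquad 0<r<\bar\rho\text{ in }\overline{Q_T},
\end{gathered}
\end{equation}
and we set $\rho_*=\frac12(\bar\rho+\max r)$. In the applications, the function $E$ below is the density of the relative entropy and $\cO$ is the residual set in the sense of \cite{FN}.

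\begin{Theorem}\label{Thm:Press}
Let $(r,U,\Pi)$ satisfy \eqref{Ref}, and let $(\rho,u)$ satisfy the balance laws with a pressure $\pi\geq0$ and a stress $\mathbb V$. Suppose that a function $0\leq E\in L^\infty(0,T;L^1(\Omega))$, a measurable set $\cO\subset Q_T$ and numbers $L\geq1$, $\cE_0\geq0$ satisfy
\begin{equation}\label{Hyp}
\begin{gathered}
\rho<\rho_*\ \text{ and }\ |\rho-r|^2+|u-U|^2+|\pi-\Pi|^2\leq L\min\{E,1\}\quad\text{in }Q_T\setminus\cO,\\
1+\rho|u|^2+\pi\one_{\{\rho<\rho_*\}}\leq LE\quad\text{in }\cO,\\
\|\rho_0-r(0)\|_2^2+\|\rho_0u_0-(rU)(0)\|_2^2\leq L\cE_0.
\end{gathered}
\end{equation}
Denote
\[
\pi_*=\pi\one_{\{\rho\geq\rho_*\}},\qquad\cE(t)=\int_\Omega E(t,\cdot),\qquad Z(\tau)=\cE_0+\int_0^\tau\cE.
\]
There are $\gamma_0,c>0$, depending only on $\Omega,T,\bar\rho,L$ and $(r,U,\Pi)$, such that
\begin{equation}\label{PressEst}
\int_0^\tau\!\!\int_\Omega\pi_*\leq c\Big(Z(\tau)+\sqrt{Z(\tau)\cE(\tau)}+\int_0^\tau\|\mathbb V\|_2\Big)
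\end{equation}
for a.a.\ $\tau\in(0,T)$ with $Z(\tau)\leq\gamma_0$.
\end{Theorem}

\begin{proof}
\emph{Step 1. Splitting.} Put
\[
\sigma=\rho-r,\qquad J=\rho u-rU,\qquad\mathbb M=\rho u\otimes u-rU\otimes U+(\pi-\Pi)\Id-\mathbb V.
\]
For the test functions of Definition \ref{Def:Bal} we have
\begin{equation}\label{Diff}
\begin{split}
\Big[\int_\Omega\sigma\phi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\sigma\tder\phi+J\cdot\nabla\phi,\\
\Big[\int_\Omega J\cdot\varphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega J\cdot\tder\varphi+\mathbb M:\nabla\varphi.
\end{split}
\end{equation}
Let $J'=\one_\cO\,\rho u$ and $\mathbb P=\one_\cO\,(\rho u\otimes u+(\pi-\pi_*)\Id)$, and define $J''$ and $\mathbb N$ by
\[
J=J'+J'',\qquad\mathbb M=\mathbb P+\pi_*\Id+\mathbb N-\mathbb V.
\]
In $\cO$ we have $J''=-rU$, $\mathbb N=-rU\otimes U-\Pi\Id$ and $1\leq L\min\{E,1\}$. Outside $\cO$ we have $\pi_*=0$, $J''=J$ and $\mathbb N=\mathbb M+\mathbb V$. Hence \eqref{Hyp} gives
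\begin{equation}\label{Split}
J'\otimes J'\leq\bar\rho\,\mathbb P,\qquad\tr\mathbb P\leq cE,\qquad\sigma^2+|J''|^2+|\mathbb N|^2\leq c\min\{E,1\}.
\end{equation}
In particular, $\|\sigma\|_2^2+\|J\|_2^2\leq c\cE$ a.e.\ in $(0,T)$. With $\varepsilon_0\leq\frac13$ from Lemma \ref{Lem:MA} we fix
\[
\varepsilon=\frac{\varepsilon_0}{4\bar\rho},\qquad\alpha=\rho_*-\max r>0.
\]

\emph{Step 2. Charts.} Suppose that $\Omega$ has a boundary. After a translation in $x$ and a dilation of $t$ and $x$ by the same factor, we may assume that $\overline\Omega\subset(-\frac12,\frac12)^d$.

Given $x_0\in\partial\Omega$, choose an orthonormal basis $e_1,\dots,e_{d-1}$ of the tangent space at $x_0$. Let $Y^d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For $i<d$ let $Y^i(x)=(\mathrm{pr}(x)-x_0)\cdot e_i$, where $\mathrm{pr}$ is the nearest point projection onto $\partial\Omega$. The matrix $\nabla Y(x_0)$ is orthogonal, and
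\begin{equation}\label{Normal}
\nabla Y^i\cdot n=0\quad\text{on }\partial\Omega\text{ for }i<d.
\end{equation}
Denote
\[
j=|\det\nabla Y|^{-1},\qquad\mathbb G=\nabla Y(\nabla Y)^\top,\qquad\kappa=\tr\mathbb G-d-\log\det\mathbb G.
\]
Since $\partial\Omega$ is smooth and compact, there are $\eta_0,c_1>0$ depending only on $\Omega$ with the following property. For every $x_0\in\partial\Omega$ and $\eta\leq\eta_0$, the map $Y$ is a smooth diffeomorphism of $B(x_0,3\eta)$ onto a subset of $(-\frac14,\frac14)^d$, and in this ball
\[
\tfrac12\leq j\leq2,\qquad|\kappa|\leq c_1\eta.
\]
We fix $\eta\leq\eta_0$ such that
\begin{equation}\label{Eta}
c_1\eta\,(7^d+1)\leq\frac{\varepsilon\alpha}8.
\end{equation}
From now on constants may depend on $\eta$.

Let $\{x_k\}_{k\geq1}$ be a maximal, necessarily finite, set of points of $\partial\Omega$ with mutual distances at least $\eta$. Choose $\chi_k\in C_c^\infty(B(x_k,3\eta))$ equal to $1$ on $B(x_k,2\eta)$. Choose $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ where the distance to $\partial\Omega$ is at least $\eta$. All these functions take values in $[0,1]$. As the balls $B(x_k,\eta/2)$ are disjoint,
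\begin{equation}\label{Cover}
\sum_{k\geq0}\chi_k^2\geq1,\qquad\sum_{k\geq0}\chi_k\leq7^d+1\qquad\text{in }\Omega.
\end{equation}
With $\chi_k$, $k\geq1$, we associate the chart $Y$ centered at $x_k$. With $\chi_0$ we associate $Y(x)=x$, for which $j=1$ and $\kappa=0$. If $\Omega=\Td$, we use only this last chart, with $\chi_0=1$ and $c_1\eta=0$.

\emph{Step 3. Transfer to the torus.} Fix $k$ and write $\chi=\chi_k$. For a scalar $b$, a vector $v$ and a symmetric matrix $\mathbb B$ defined in $Q_T$, we set at the point $y=Y(x)$, $x\in\Omega$,
\[
\hat b=j\chi b,\qquad\hat v=j\chi\nabla Yv,\qquad\hat{\mathbb B}=j\chi\nabla Y\,\mathbb B\,(\nabla Y)^\top,
\]
and also
\[
h=jJ\cdot\nabla\chi,\qquad H_i=j\,\mathbb M:\nabla(\chi\nabla Y^i).
\]
If $k=0$, we extend these fields by zero to $(-\frac12,\frac12)^d$. If $k\geq1$, we extend them by zero to the part of this cube where $y_d>0$. We then extend them to the whole cube with the help of $\mathsf R=\operatorname{diag}(1,\dots,1,-1)$, by the rules
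\[
\hat b(\mathsf Ry)=\hat b(y),\qquad\hat v(\mathsf Ry)=\mathsf R\hat v(y),\qquad\hat{\mathbb B}(\mathsf Ry)=\mathsf R\hat{\mathbb B}(y)\mathsf R,
\]
treating $h$ as a scalar and $H$ as a vector. We regard $\mathbb G$ and $\kappa$ as functions of $y$ and reflect them in the same way. All fields are now viewed as functions on $(0,T)\times\Td$.

Let $\xi$ be a scalar and $\zeta$ a vector function of class $C^1([0,T]\times\Td)$. For $k\geq1$ put $\tilde\xi(y)=\xi(y)+\xi(\mathsf Ry)$ and $\tilde\zeta(y)=\zeta(y)+\mathsf R\zeta(\mathsf Ry)$. For $k=0$ put $\tilde\xi=\xi$ and $\tilde\zeta=\zeta$. The functions
\[
\phi=\chi\,\tilde\xi(Y),\qquad\varphi=\chi\sum_{i=1}^d\tilde\zeta_i(Y)\nabla Y^i
\]
are admissible in \eqref{Diff}. For $k\geq1$ this follows from \eqref{Normal} and from $\tilde\zeta_d=0$ on $\{y_d=0\}$. The chain rule and a change of variables give
\begin{align}
\Big[\int_{\Td}\hat\sigma\xi\Big]_0^\tau&=\int_0^\tau\!\!\int_{\Td}\hat\sigma\tder\xi+\hat J\cdot\nabla\xi+h\xi,\label{HatC}\\
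\Big[\int_{\Td}\hat J\cdot\zeta\Big]_0^\tau&=\int_0^\tau\!\!\int_{\Td}\hat J\cdot\tder\zeta+\hat{\mathbb M}:\nabla\zeta+H\cdot\zeta.\label{HatM}
\end{align}
Since $0\leq j\chi\leq2$, we have
\begin{equation}\label{HatSplit}
\hat{\mathbb M}=\hat{\mathbb P}+\hat\pi_*\mathbb G+\hat{\mathbb N}-\hat{\mathbb V},\qquad\hat J'\otimes\hat J'\leq2\bar\rho\,\hat{\mathbb P},\qquad|\hat\sigma|\leq2\bar\rho.
\end{equation}
By \eqref{Split}, the fields $\hat J''$ and $\hat{\mathbb N}$ are bounded by $c$, and for a.a.\ $t$
\begin{equation}\label{HatEst}
\|\tr\hat{\mathbb P}\|_1+\|\hat\sigma\|_2^2+\|\hat J\|_2^2+\|\hat J''\|_2^2+\|\hat{\mathbb N}\|_2^2+\|h\|_2^2\leq c\cE.
\end{equation}

\emph{Step 4. The test function.} A subscript $\delta$ denotes the convolution in $y$ with a smooth, even, nonnegative mollifier. No constant below depends on $\delta$. Define
\[
f=\varepsilon\big(\hat\sigma_\delta-\langle\hat\sigma\rangle\big),\qquad K=\nabla\Delta^{-1}(h-\langle h\rangle),\qquad V=\varepsilon(\hat J_\delta-K_\delta).
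\]
Then $|f|\leq\varepsilon_0$, $\|f\|_2^2+\|K\|_{W^{1,2}}^2\leq c\cE$, and $\tder f=-\dvr V$ by \eqref{HatC}. As $\hat J$ and $h$ are weakly continuous in time, $f\in C^1([0,T];C^m(\Td))$ for every $m$. We integrate $\tder f=-\dvr V$ and $\tder\langle\hat\sigma\rangle=\langle h\rangle$ in time and use \eqref{HatEst} and the last line of \eqref{Hyp}. This yields
\begin{equation}\label{Neg}
\|f(t)\|_{-1}+|\langle\hat\sigma(t)\rangle|\leq c\sqrt{Z(\tau)}\qquad\text{for all }t\in[0,\tau].
\end{equation}
Let $\psi(t)$ be the solution of \eqref{MA} with zero mean, and put $\mathbb A=\Id+\nabla^2\psi$. By Lemma \ref{Lem:Time} we may take $\zeta=(\nabla\psi)_\delta$ in \eqref{HatM}. We obtain
\begin{equation}\label{Ident}
\int_0^\tau\!\!\int_{\Td}\hat\pi_*\,\mathbb G:(\mathbb A_\delta-\Id)=\sum_{i=1}^4I_i,
\end{equation}
where
\begin{align*}
I_1&=\Big[\int_{\Td}\hat J_\delta\cdot\nabla\psi\Big]_0^\tau,&
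I_2&=-\int_0^\tau\!\!\int_{\Td}\big(\hat J_\delta\cdot\nabla\tder\psi+\hat{\mathbb P}_\delta:\nabla^2\psi\big),\\
I_3&=\int_0^\tau\!\!\int_{\Td}(\hat{\mathbb V}_\delta-\hat{\mathbb N}_\delta):\nabla^2\psi,&
I_4&=-\int_0^\tau\!\!\int_{\Td}H_\delta\cdot\nabla\psi.
\end{align*}

\emph{Step 5. The right--hand side of \eqref{Ident}.} We abbreviate $Z=Z(\tau)$. By \eqref{MA2}, \eqref{HatEst} and \eqref{Neg}, for a.a.\ $\tau$
\[
I_1\leq c\big(\sqrt{Z\cE(\tau)}+Z\big).
\]

To estimate $I_2$ we use the norm $|v|_{\mathbb A}^2=\int_{\Td}\mathbb Av\cdot v$. Lemma \ref{Lem:Time} gives
\[
\Big|\int_{\Td}\hat J_\delta\cdot\nabla\tder\psi\Big|\leq2|\hat J_\delta|_{\mathbb A}|V|_{\mathbb A}\leq6\varepsilon\big(|\hat J'_\delta|^2_{\mathbb A}+|\hat J''_\delta|^2_{\mathbb A}+|K_\delta|^2_{\mathbb A}\big).
\]
The Jensen inequality and \eqref{HatSplit} imply $\hat J'_\delta\otimes\hat J'_\delta\leq2\bar\rho\,\hat{\mathbb P}_\delta$. Since $12\varepsilon\bar\rho\leq1$ and $\mathbb A>0$,
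\[
6\varepsilon|\hat J'_\delta|^2_{\mathbb A}-\int_{\Td}\hat{\mathbb P}_\delta:\nabla^2\psi\leq\int_{\Td}\hat{\mathbb P}_\delta:(\mathbb A-\nabla^2\psi)=\int_{\Td}\tr\hat{\mathbb P}\leq c\cE.
\]
The field $\hat J''_\delta$ is bounded, so \eqref{MA1} yields
\[
|\hat J''_\delta|^2_{\mathbb A}\leq\|\hat J''_\delta\|_2^2+c\int_{\Td}|\hat J''_\delta||\nabla^2\psi|\leq c\big(\|\hat J''\|_2^2+\|f\|_2^2\big)\leq c\cE.
\]
Moreover, $|K_\delta|_{\mathbb A}^2\leq c\cE$ by \eqref{MA3}. Therefore $I_2\leq cZ$.

Applying \eqref{MA1} to the bounded field $\hat{\mathbb N}_\delta$ and \eqref{MA4} to the term with $\hat{\mathbb V}_\delta$, we get
\[
I_3\leq cZ+c\int_0^\tau\|\mathbb V\|_2.
\]

Finally, $|\mathbb M|\leq c(\tr\mathbb P+\pi_*+|\mathbb V|+|\mathbb N|)$. By \eqref{MA2} and \eqref{Neg} we have $\|\nabla\psi\|_\infty\leq c\min\{1,Z^{1/(d+2)}\}$ and $\|\nabla\psi\|_2\leq c\|f\|_2\leq c\sqrt\cE$. Hence
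\begin{align*}
I_4&\leq c\int_0^\tau\Big(\|\nabla\psi\|_\infty\int_\Omega(\tr\mathbb P+\pi_*+|\mathbb V|)+\|\nabla\psi\|_2\|\mathbb N\|_2\Big)\\
&\leq cZ+c\int_0^\tau\|\mathbb V\|_2+cZ^{\frac1{d+2}}\int_0^\tau\!\!\int_\Omega\pi_*.
\end{align*}

\emph{Step 6. The left--hand side of \eqref{Ident}.} Every symmetric positive definite matrix $\mathbb B$ satisfies $\tr\mathbb B\geq d+\log\det\mathbb B$. We apply this to $\mathbb B=\mathbb G^{1/2}\mathbb A_\delta\mathbb G^{1/2}$ and use the concavity of $\log\det$ to get
\[
\mathbb G:(\mathbb A_\delta-\Id)\geq\log\det\mathbb A_\delta-\kappa\geq\big(\log(1+f)\big)_\delta-\kappa.
\]
The functions $(\log(1+f))_\delta$ are uniformly bounded. As $\delta\to0_+$, they converge in $L^1((0,T)\times\Td)$ to $\log(1+\varepsilon\hat\sigma-\varepsilon\langle\hat\sigma\rangle)$. Since $\hat\pi_*$ is integrable, we may pass to the limit in their integral against $\hat\pi_*$.

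On the set $\{\hat\pi_*>0\}$ we have $\hat\sigma\geq\frac12\alpha\chi$. The derivative of $\log(1+\cdot)$ lies in $[\frac12,2]$ on $[-\frac13,\frac13]$. Thus on this set \eqref{Neg} gives
\[
\log\big(1+\varepsilon\hat\sigma-\varepsilon\langle\hat\sigma\rangle\big)\geq\frac\varepsilon2\hat\sigma-2\varepsilon|\langle\hat\sigma\rangle|\geq\frac{\varepsilon\alpha}4\chi-c\sqrt Z.
\]
We return to the variable $x$, dividing by $2$ if $k\geq1$. For $Z\leq1$ the result is
\[
\int_0^\tau\!\!\int_\Omega\pi_*\Big(\frac{\varepsilon\alpha}4\chi_k^2-c_1\eta\chi_k\Big)\leq c\Big(Z+\sqrt{Z\cE(\tau)}+\int_0^\tau\|\mathbb V\|_2\Big)+cZ^{\frac1{d+2}}\int_0^\tau\!\!\int_\Omega\pi_*.
\]
We sum over $k$. By \eqref{Eta} and \eqref{Cover}, the sum of the left--hand sides is at least $\frac{\varepsilon\alpha}8\int_0^\tau\int_\Omega\pi_*$. The last term on the right is finite, and it is absorbed if $Z\leq\gamma_0$ with $\gamma_0$ small. This proves \eqref{PressEst}.
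\end{proof}

We close the section with two elementary bounds. For a function $F$ we write $F(z|r)=F(z)-F(r)-F'(r)(z-r)$.

\begin{Lemma}\label{Lem:Pot}
Let \eqref{Press} hold and let $r$ range over a compact subset of $(0,\rho_*)$. There are $c_0,c>0$ such that for all $z\in[0,\bar\rho)$
\[
P(z|r)\geq c_0(z-r)^2,\qquad|p(z|r)|\leq c(z-r)^2+p(z)\one_{\{z\geq\rho_*\}}.
\]
\end{Lemma}
\begin{proof}
Choose $a_0>0$ such that all intervals $[r-a_0,r+a_0]$ lie in one compact subset of $(0,\rho_*)$. For $|z-r|\leq a_0$ both bounds follow from the Taylor formula and $P''>0$. For $a_0<|z-r|<\bar\rho$, convexity gives $P(z|r)\geq\min_\pm P(r\pm a_0|r)$, which is bounded below by a positive constant. In this range we also have $|p(z|r)|\leq c+p(z)\one_{\{z\geq\rho_*\}}$.
\end{proof}

\section{Inviscid limit and weak--strong uniqueness}\label{Sec:Inv}
Let $(r,U)$ be a classical solution of the Euler system on $[0,T]$, meaning that $(r,U,\Pi)$ with $\Pi=p(r)$ is of class $C^1(\overline{Q_T})$ and satisfies \eqref{Ref}. Such solutions exist locally in time for smooth compatible data with $0<r(0)<\bar\rho$, see e.g.\ \cite{Sch}. The relative entropy is
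\[
\cE(t)=\int_\Omega E(t,\cdot),\qquad E=\frac12\rho|u-U|^2+P(\rho|r),
\]
and $\cE_0$ denotes its value for the data $(\rho_0,u_0)$ and $(r(0),U(0))$.

\begin{Theorem}\label{Thm:Inv}
Let $p$ satisfy \eqref{Press} and let $(r,U)$ be a classical solution of the Euler system on $[0,T]$. There are $\gamma,c>0$, depending only on $\Omega,T,p,\mu^S,\mu^B$ and $(r,U)$, with the following property. If $\nu\geq0$ and $(\rho,u)$ is a finite--energy weak solution of \eqref{NS} with $\cE_0+\nu\leq\gamma$, then
\begin{equation}\label{Main}
\esssup_{(0,T)}\cE+\nu\int_{Q_T}\mathbb S(\nabla u):\nabla u+\int_{Q_T}p(\rho)\one_{\{\rho\geq\rho_*\}}\leq c(\cE_0+\nu).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{Cor}
Under the assumptions of Theorem \ref{Thm:Inv},
\[
\|\rho-r\|_{L^\infty(0,T;L^2(\Omega))}+\|\rho u-rU\|_{L^\infty(0,T;L^2(\Omega))}+\|p(\rho)-p(r)\|_{L^1(Q_T)}\leq c\sqrt{\cE_0+\nu}.
\]
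In particular, every finite--energy weak solution of the Euler system with the data $(r(0),U(0))$ coincides with $(r,U)$. Every family of finite--energy weak solutions of the Navier--Stokes system with these data converges to $(r,U)$ on $[0,T]$ at the rate $\nu^{1/2}$.
\end{Corollary}

The proof has three parts. We derive the relative entropy inequality, reduce its remainder to the pressure near $\bar\rho$, and close the estimate with Theorem \ref{Thm:Press}. We write $w=u-U$ and $D_t=\tder+U\cdot\nabla$.

\subsection{Relative entropy inequality}
This computation is standard, cf.\ \cite{FJN}. With $g=P'(r)$ we have
\[
E=\tfrac12\rho|u|^2+P(\rho)-\rho u\cdot U+\rho\big(\tfrac12|U|^2-g\big)+\Pi.
\]
We combine \eqref{En} with \eqref{Mom} for $\varphi=U$ and \eqref{Cont} for $\phi=\frac12|U|^2-g$. Denoting $\mathcal D=\nu\int_\Omega\mathbb S(\nabla u):\nabla u$, we get
\begin{multline}\label{REI0}
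\cE(\tau)+\int_0^\tau\mathcal D\leq\cE_0+\int_0^\tau\!\!\int_\Omega\Big(\mathbb V:\nabla U-\rho w\cdot(\tder U+u\cdot\nabla U)\\
-p(\rho)\dvr U-\rho(\tder g+u\cdot\nabla g)+\tder\Pi\Big).
\end{multline}
Next we use the identities
\begin{equation}\label{Ids}
rD_tU=-\nabla\Pi,\qquad\int_\Omega\tder\Pi=\int_\Omega(D_t\Pi+\Pi\dvr U),
\end{equation}
together with $r\nabla_{t,x}g=\nabla_{t,x}\Pi$ and $D_t\Pi=-rp'(r)\dvr U$. For a.a.\ $\tau$ they yield
\begin{equation}\label{REI}
\cE(\tau)+\int_0^\tau\mathcal D\leq\cE_0+\int_0^\tau\!\!\int_\Omega\big(\mathbb V:\nabla U-\rho w\otimes w:\nabla U-p(\rho|r)\dvr U\big).
\end{equation}

\subsection{Uniform estimates}
Let $\pi=p(\rho)$. By Lemma \ref{Lem:Pot} and \eqref{REI},
\begin{equation}\label{Pre}
\cE(\tau)+\int_0^\tau\mathcal D\leq c\Big(Z(\tau)+\int_0^\tau\!\!\int_\Omega\pi_*+\int_0^\tau\|\mathbb V\|_2\Big).
\end{equation}
Since $|\mathbb S(\nabla u)|^2\leq c\,\mathbb S(\nabla u):\nabla u$, we also have $\|\mathbb V\|_2\leq c\sqrt{\nu\mathcal D}$.

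To verify \eqref{Hyp}, put $\cO=\{E>c_2\}$ with a small constant $c_2>0$. By Lemma \ref{Lem:Pot} we can choose $c_2$ so that $\frac12\min r\leq\rho<\rho_*$ outside $\cO$. There $|\rho-r|^2+|w|^2+|\pi-\Pi|^2\leq cE\leq cc_2$. In $\cO$ we have $1\leq E/c_2$, $\rho|u|^2\leq c(1+E)$ and $\pi\one_{\{\rho<\rho_*\}}\leq p(\rho_*)$. The last line of \eqref{Hyp} follows from Lemma \ref{Lem:Pot} and the identity $\rho u-rU=\rho w+(\rho-r)U$ at $t=0$. Finally, $\cE\in L^\infty(0,T)$ by \eqref{En}. Thus Theorem \ref{Thm:Press} applies, with $L$ independent of $\nu$ and of the weak solution.

\subsection{Convergence}\label{Sub:Conv}
We insert \eqref{PressEst} into \eqref{Pre}. The Young inequality absorbs the terms $\sqrt{Z\cE(\tau)}$ and $\int_0^\tau\sqrt{\nu\mathcal D}$, and leaves
\begin{equation}\label{Gr}
\cE(\tau)+\int_0^\tau\mathcal D\leq c_3\big(Z(\tau)+\nu\big)\qquad\text{for a.a. }\tau\text{ with }Z(\tau)\leq\gamma_0.
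\end{equation}
Set $\gamma=\frac12\gamma_0e^{-c_3T}$. The function $Z$ is nondecreasing and Lipschitz continuous, with $Z'=\cE$ and $Z(0)=\cE_0<\gamma_0$. On the maximal interval $[0,T_1]\subset[0,T]$ on which $Z\leq\gamma_0$, the Gronwall lemma gives
\[
Z(\tau)+\nu\leq(\cE_0+\nu)e^{c_3\tau}\leq\tfrac12\gamma_0.
\]
Hence $T_1=T$. Now \eqref{Gr} bounds the first two terms in \eqref{Main}, and \eqref{PressEst} bounds the third. Theorem \ref{Thm:Inv} is proved. Corollary \ref{Cor} follows from Lemma \ref{Lem:Pot} and the inequality $|p(\rho)-p(r)|\leq c|\rho-r|+\pi_*$. \qed

\section{The complete Euler system}\label{Sec:Full}
We now include the temperature $\theta>0$. With $p$ as in \eqref{Press} and constants $c_v>0$, $a\geq0$, the pressure, the specific internal energy and the specific entropy are
\begin{equation}\label{EOS}
q=\theta p(\rho)-a\rho^2,\qquad e=c_v\theta-a\rho,\qquad s=c_v\log\theta-\frac{P(\rho)}\rho.
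\end{equation}
They satisfy the Gibbs relation $\theta\,\mathrm ds=\mathrm de+q\,\mathrm d(1/\rho)$. The case $a=0$ contains the Carnahan--Starling gas. The choice $p(\rho)=\rho/(1-\rho/\bar\rho)$, $a>0$, is the van der Waals gas. We set $\rho s=0$ where $\rho=0$.

\begin{Definition}\label{Def:Full}
Let $(\rho_0,u_0)$ be as in Definition \ref{Def:Bal}, let $\theta_0>0$ with $\rho_0\theta_0$, $\rho_0s(\rho_0,\theta_0)\in L^1(\Omega)$, and let $\underline s\in\eR$. A triple $(\rho,u,\theta)$ is an admissible weak solution of the complete Euler system if
\begin{itemize}
\item $\theta>0$ a.e., $\rho\theta\in L^\infty(0,T;L^1(\Omega))$, and $s\geq\underline s$ a.e.\ in $\{\rho>0\}$;
\item the balance laws hold with $\pi=q$ and $\mathbb V=0$;
\item for every $0\leq\phi\in C^1(\overline{Q_T})$ and a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{EnEnt}
\Big[\int_\Omega\frac12\rho|u|^2+\rho e\Big]_0^\tau\leq0,\qquad\Big[\int_\Omega\rho s\phi\Big]_0^\tau\geq\int_0^\tau\!\!\int_\Omega\rho s(\tder\phi+u\cdot\nabla\phi).
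\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}
The bound $s\geq\underline s$ is the minimum principle for the entropy. It follows from the renormalized entropy inequality if the initial entropy is bounded below, see \cite[Section 2.1]{BF}. Since $p(z)\leq cz$ on $[0,\bar\rho/2]$, we also have $s\leq c_v\log\theta+c(1+|\log\rho|)$. The two bounds give
\begin{equation}\label{S2}
\rho s^2\leq c(1+\rho\theta),
\end{equation}
so the integrals in \eqref{EnEnt} are finite.
\end{Remark}

A classical solution is a triple $(r,U,\Theta)$ of class $C^1(\overline{Q_T})$ with $\Theta>0$ such that \eqref{Ref} holds with $\Pi=q(r,\Theta)$, and $S=s(r,\Theta)$ satisfies $D_tS=0$. We assume that there is $c_0>0$ such that in $\overline{Q_T}$
\begin{equation}\label{Stab}
\Theta P(z|r)-a(z-r)^2\geq c_0(z-r)^2\qquad\text{for all }z\in[0,\bar\rho).
\end{equation}
For $a=0$ this always holds, by Lemma \ref{Lem:Pot}. For the van der Waals gas we have $P''\geq27/(4\bar\rho)$, so \eqref{Stab} holds whenever $\min\Theta$ exceeds the critical temperature $8a\bar\rho/27$. No such restriction is placed on the weak solution. With $\ell(z)=z-1-\log z$, we define $\cE$ and $\cE_0$ as before from the density
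\begin{equation}\label{EFull}
E=\frac12\rho|u-U|^2+c_v\rho\Theta\,\ell(\theta/\Theta)+\Theta P(\rho|r)-a(\rho-r)^2.
\end{equation}

\begin{Theorem}\label{Thm:Full}
Assume \eqref{Press} and \eqref{EOS}, and let $(r,U,\Theta)$ be a classical solution satisfying \eqref{Stab}. There are $\gamma,c>0$, depending only on $\Omega,T,p,a,c_v,\underline s$ and $(r,U,\Theta)$, such that every admissible weak solution with $\cE_0\leq\gamma$ satisfies
\[
\esssup_{(0,T)}\cE\leq c\,\cE_0.
\]
In particular, if the initial data coincide, then $(\rho,u,\theta)=(r,U,\Theta)$ a.e.\ in $Q_T$.
\end{Theorem}

\begin{proof}
We first derive the relative entropy inequality, as in \cite{BF}. Put $g=e(r,\Theta)-\Theta S+\Pi/r$. By \eqref{Pot} and \eqref{EOS},
\[
E=\tfrac12\rho|w|^2+\rho e-\Theta\rho s-g\rho+\Pi,\qquad r\nabla_{t,x}g=\nabla_{t,x}\Pi-rS\nabla_{t,x}\Theta.
\]
We proceed as for \eqref{REI0}, using in addition the entropy inequality with $\phi=\Theta$. This gives \eqref{REI0} with $\mathcal D=0$, $\mathbb V=0$, with $q$ in place of $p(\rho)$, and with the extra integrand $-\rho s(\tder\Theta+u\cdot\nabla\Theta)$. By \eqref{Ids} we arrive at $\cE(\tau)\leq\cE_0-\int_0^\tau\int_\Omega\mathcal R$, where
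\[
\mathcal R=\rho w\otimes w:\nabla U+\rho(s-S)w\cdot\nabla\Theta+(q-\Pi)\dvr U+\frac{\rho-r}rD_t\Pi+\rho(s-S)D_t\Theta.
\]
Regard $\theta=\exp((s+P(\rho)/\rho)/c_v)$ and $q$ as $C^2$ functions of $(\rho,s)\in(0,\bar\rho)\times\eR$. Then $\partial_sq=\rho^2\partial_\rho\theta$. Since $D_tr=-r\dvr U$ and $D_tS=0$, the last three terms of $\mathcal R$ add up to
\begin{equation}\label{Quad}
\Big(q-\Pi-\partial_\rho q(r,S)(\rho-r)-\frac\rho r\,\partial_sq(r,S)(s-S)\Big)\dvr U.
\end{equation}

Adding a constant to the pressure does not affect \eqref{Mom} or \eqref{Ref}. We may therefore apply Theorem \ref{Thm:Press} with $\pi=q+a\bar\rho^2\geq0$ and the reference pressure $\Pi+a\bar\rho^2$. Let $\cO=\{E>c_2\}$. By \eqref{Stab} we can choose $c_2>0$ so small that $\frac12\min r\leq\rho<\rho_*$ outside $\cO$. There $\ell(\theta/\Theta)$ is bounded, so $\theta$ stays in a compact subset of $(0,\infty)$. Consequently,
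\[
|\rho-r|^2+|w|^2+|s-S|^2+|q-\Pi|^2\leq cE\qquad\text{in }Q_T\setminus\cO,
\]
and the Taylor formula applied to \eqref{Quad} gives $|\mathcal R|\leq cE$ on this set.

In $\cO$ we use $z\leq2\ell(z)+2$, \eqref{S2} and the bound $p(\rho)\leq c\rho$ for $\rho<\rho_*$ to get
\[
1+\rho|u|^2+\rho\theta+\rho s^2+\pi\one_{\{\rho<\rho_*\}}\leq cE.
\]
Hence $|\mathcal R|\leq c(E+\pi_*)$ in $\cO$. The last line of \eqref{Hyp} follows from \eqref{Stab}, and $\cE\in L^\infty(0,T)$ by \eqref{S2}.

We have thus verified \eqref{Hyp}, and also \eqref{Pre} with $\mathcal D=0$ and $\mathbb V=0$. The argument of Subsection \ref{Sub:Conv} with $\nu=0$ gives the estimate. If $\cE_0=0$, then $E=0$ a.e. By \eqref{Stab} and \eqref{EFull} this forces $\rho=r>0$, $u=U$ and $\theta=\Theta$.
\end{proof}

\section{Appendix}
We use two known results on the Monge--Amp\`ere equation.
\begin{itemize}
\item[(A)] (Li \cite{Li}, see also \cite{CL}.) If $f\in C^\infty(\Td)$, $f>-1$ and $\langle f\rangle=0$, then \eqref{MA} has a solution $\psi\in C^\infty(\Td)$ with $\langle\psi\rangle=0$. It is the only $C^2$ solution with zero mean.
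\item[(B)] (Caffarelli \cite[Theorem 1]{Ca}, with the exponent $2$.) There are $\varepsilon_1,c>0$ depending only on $d$ with the following property. Let $D$ be a convex open set with $B(0,1)\subset D\subset B(0,d)$. Let $v\in C^2(\overline D)$ be convex, with $v=0$ on $\partial D$ and $|\det\nabla^2v-1|\leq\varepsilon_1$ in $D$. Then $\|\nabla^2v\|_{L^2(B(0,1/2))}\leq c$.
\end{itemize}
Result (B) enters Theorem \ref{Thm:Press} only through the viscous stress. All integrals below are over $\Td$, and $\mathbb A=\Id+\nabla^2\psi$.

\begin{Lemma}\label{Lem:MA}
Let $\varepsilon_0=\min\{\varepsilon_1,\frac13\}$. Let $f\in C^\infty(\Td)$ satisfy $\langle f\rangle=0$ and $|f|\leq\varepsilon_0$, and let $\psi$ be given by (A). Then, with $c$ depending only on $d$,
\begin{gather}
\int|b||\nabla^2\psi|\leq\|b\|_2^2+c(1+\|b\|_\infty)\|f\|_2^2\qquad\text{for all }b\in L^\infty(\Td),\label{MA1}\\
\|\nabla\psi\|_2\leq d\|f\|_{-1},\qquad\|\nabla\psi\|_\infty\leq c\min\big\{1,\|f\|_{-1}^{2/(d+2)}\big\},\label{MA2}\\
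\int\mathbb AK\cdot K\leq c\|K\|_{W^{1,2}}^2\qquad\text{for all }K\in C^1(\Td)^d,\label{MA3}\\
\|\nabla^2\psi\|_2\leq c.\label{MA4}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\lambda_i>0$ be the eigenvalues of $\mathbb A$, and recall that $\ell(z)=z-1-\log z$. Since $\Delta\psi$ and $f$ have zero mean,
\[
\int\sum_{i=1}^d\ell(\lambda_i)=\int\big(\Delta\psi-\log(1+f)\big)=\int\big(f-\log(1+f)\big)\leq\|f\|_2^2.
\]
As $\min\{|z-1|^2,|z-1|\}\leq c\,\ell(z)$ for $z>0$, it follows that
\[
\int\min\{|\nabla^2\psi|^2,|\nabla^2\psi|\}\leq c\|f\|_2^2.
\]
Distinguishing whether $|\nabla^2\psi|\leq|b|$ or not, we see that
\[
|b||\nabla^2\psi|\leq b^2+\min\{|\nabla^2\psi|^2,\|b\|_\infty|\nabla^2\psi|\}.
\]
This proves \eqref{MA1}.

The cofactor matrix of a Hessian is divergence free. Therefore
\[
f=\int_0^1\frac{\mathrm d}{\mathrm ds}\det(\Id+s\nabla^2\psi)\,\mathrm ds=\dvr\int_0^1\cof(\Id+s\nabla^2\psi)\nabla\psi\,\mathrm ds.
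\]
From $\Id+s\nabla^2\psi\geq(1-s)\Id$ we get $\cof(\Id+s\nabla^2\psi)\geq(1-s)^{d-1}\Id$. Multiplying by $-\psi$ and integrating, we obtain
\[
\frac1d\|\nabla\psi\|_2^2\leq-\int f\psi\leq\|f\|_{-1}\|\nabla\psi\|_2,
\]
which is the first bound in \eqref{MA2}.

Along each line in the $i$-th coordinate direction, $\partial_i\psi$ is $1$--periodic, has a zero, and has derivative greater than $-1$. Hence $|\partial_i\psi|\leq1$, so that $m=\|\nabla\psi\|_\infty\leq\sqrt d$ and $|\psi|\leq d$. Let $|\nabla\psi(y_0)|=m$. Since $\mathbb A>0$,
\[
\nabla\psi(y_0+z)\cdot z\geq\nabla\psi(y_0)\cdot z-|z|^2.
\]
Thus $|\nabla\psi(y_0+z)|\geq m/4$ whenever $0<|z|\leq m/(4\sqrt d)$ and $\nabla\psi(y_0)\cdot z\geq m|z|/2$. These $z$ fill a sector of radius at most $\frac14$, whose measure is a dimensional constant times $m^d$. Hence $m^{d+2}\leq c\|\nabla\psi\|_2^2$, and \eqref{MA2} is proved.

Estimate \eqref{MA3} follows from
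\[
\int\mathbb AK\cdot K\leq\int(d+\Delta\psi)|K|^2=d\|K\|_2^2-\int\nabla\psi\cdot\nabla|K|^2
\]
and $m\leq\sqrt d$.

To prove \eqref{MA4}, consider the convex function $v(y)=\frac12|y|^2+(2d)^{-2}\psi(2dy)-1$ on $\eR^d$. It satisfies $\det\nabla^2v(y)=1+f(2dy)$. Since $|\psi|\leq d$, the set $D=\{v<0\}$ lies between $B(0,1)$ and $B(0,\sqrt3)\subset B(0,d)$. By (B), $\nabla^2\psi$ is bounded in $L^2(B(0,d))$, and this ball contains a period cell.
\end{proof}

\begin{Lemma}\label{Lem:Time}
Let $f\in C^1([0,T];C^m(\Td))$ for every $m$, and let each $f(t)$ satisfy the assumptions of Lemma \ref{Lem:MA}. Then $\psi\in C^1([0,T];C^3(\Td))$. If $\tder f=-\dvr V$ with $V(t)$ smooth, then for every $W\in C(\Td)^d$ and every $t$
\[
\Big|\int W\cdot\nabla\tder\psi\Big|\leq2\Big(\int\mathbb AW\cdot W\Big)^{\frac12}\Big(\int\mathbb AV\cdot V\Big)^{\frac12}.
\]
\end{Lemma}

\begin{proof}
The map $\psi\mapsto\det(\Id+\nabla^2\psi)-1$ is smooth between the zero mean subspaces of $C^{3,1/2}(\Td)$ and $C^{1,1/2}(\Td)$. At a smooth $\psi$ with $\mathbb A>0$, its derivative $\dvr(\cof\mathbb A\,\nabla\,\cdot)$ is an isomorphism by the Lax--Milgram lemma and the Schauder theory. The inverse function theorem and the uniqueness in (A) give the regularity in time. Differentiating \eqref{MA}, we get
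\[
\dvr\big((1+f)\mathbb A^{-1}\nabla\tder\psi\big)=-\dvr V.
\]
Let $X^2=\int\mathbb A^{-1}\nabla\tder\psi\cdot\nabla\tder\psi$. Testing by $\tder\psi$ and using $1+f\geq\frac12$, we find
\[
\tfrac12X^2\leq-\int V\cdot\nabla\tder\psi\leq X\Big(\int\mathbb AV\cdot V\Big)^{\frac12}.
\]
The assertion follows because $|\int W\cdot\nabla\tder\psi|\leq X(\int\mathbb AW\cdot W)^{1/2}$.
\end{proof}

\end{document}
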